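\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{comp}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Supersaturation in Grids and in the Divisors of a General Integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of comparable pairs in a subset of a product of chains of lengths $r_1,\dots,r_n$ which has $t$ more elements than the $k$ largest levels. We show that there are always at least $(cD/k)^kt$ such pairs, where $D=\sum r_i^2/\max r_i^2$ and $c>0$ is absolute. For $k=1$ this order is optimal whenever $D$ is large. This answers a question of Noel, Scott and Sudakov on the divisors of a general integer.

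We also obtain sharp constants. In $\{0,\dots,r\}^n$ there are at least $(1-o(1))(n/2)^kt/k!$ comparable pairs for fixed $k$, uniformly in $r$ and $t$. For $k=1$ this is asymptotically best possible for every $r$. For unequal lengths we find the constant for $k=1$ when $t$ is not exponentially small compared with the width, provided that $\sum r_i$ is odd or $\max r_i$ is large.
\end{abstract}

\section{Introduction}

A subset of a poset which is larger than every antichain must contain a comparable pair, and the \emph{supersaturation} problem asks how many it must contain. We write $\comp(S)$ for the number of comparable pairs in $S$. In the boolean lattice the problem was solved by Kleitman~\cite{Kleitman}. We consider it in the following posets.

\begin{defn}
Given positive integers $r_1,\dots,r_n$, let $P=\prod_{i=1}^n\{0,\dots,r_i\}$, ordered coordinatewise. The \emph{rank} of $x\in P$ is $|x|:=\sum x_i$, the \emph{level} $L_s$ is the set of elements of rank $s$, and $\ell_s:=|L_s|$. Let $\Sigma_k$ be the total size of the $k$ largest levels, and put
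\[R:=\sum_i r_i,\qquad r:=\max_i r_i,\qquad D:=\frac1{r^2}\sum_i r_i^2.\]
\end{defn}

Thus $P$ is the poset of divisors of $p_1^{r_1}\cdots p_n^{r_n}$. The sequence $(\ell_s)$ is symmetric and log-concave~\cite{Anderson}, and the largest antichain has size $\Sigma_1$~\cite{BTK}. In the \emph{grid} $\{0,\dots,r\}^n$ we have $D=n$.

Noel, Scott and Sudakov~\cite[Theorem~1.4]{NSS} proved that, for fixed $k$, a set $S\subseteq\{0,1,2\}^n$ of size $\Sigma_k+t$ satisfies
\begin{equation}\label{old}\comp(S)\geq(1+o(1))\frac{(2k-1)!}{(3k-1)!}\,n^kt.\end{equation}
They conjectured that sets as close to the middle as possible are extremal in every grid of large dimension, which Balogh, Pet\v{r}\'i\v{c}kov\'a and Wagner~\cite{BPW} disproved. They also made a weaker conjecture, that $\comp(S)\geq c(r,k)n^k(|S|-k\Sigma_1)$ in every grid. After work of Pohoata and Zakharov~\cite{PZ} and of Falgas-Ravry, R\"aty and Tomon~\cite{FRT}, this was proved by Ashkenazi~\cite[Theorem~1.8]{Flux} with an unspecified constant depending only on $k$. To our knowledge, that is the best previous bound valid for all grids.

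Finally, Noel, Scott and Sudakov~\cite[Section~7]{NSS} asked for a supersaturation theorem for the divisors of a general integer, perhaps assuming that $n$ is large compared with $r$. We prove one with no such assumption.

\begin{thm}\label{general}
There is an absolute constant $c>0$ such that, for every product of chains $P$, every $k\geq1$ and every $t\geq0$, each $S\subseteq P$ with $|S|\geq\Sigma_k+t$ satisfies
\[\comp(S)\geq\left(\frac{cD}{k}\right)^kt.\]
\end{thm}

For $k=1$, Theorem~\ref{general} is best possible up to the value of $c$ in every $P$ for which $D$ exceeds an absolute constant. This follows from Proposition~\ref{example} when $r\geq2$, and from the example after Theorem~\ref{grid} when $r=1$. So the problem is governed by $D$ rather than by $n$. In grids, the $k+1$ middle levels show that the theorem is optimal up to $c$ for all $k$ up to a constant multiple of $n$.

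Our second theorem gives the sharp constant for grids. The side length may be arbitrarily large compared with $n$.

\begin{thm}\label{grid}
For every $\eps>0$ there is $\delta>0$ such that, for all $r\geq1$, $1\leq k\leq\delta n$ and $t\geq0$, each $S\subseteq\{0,\dots,r\}^n$ with $|S|\geq\Sigma_k+t$ satisfies
\[\comp(S)\geq\frac1{k!}\left(\frac{n}{2+\eps}\right)^kt.\]
\end{thm}

For $k=1$ the constant $2$ cannot be reduced for any $r$. Indeed, some element of rank $\lfloor rn/2\rfloor+1$ has only $\lfloor n/2\rfloor+1$ non-zero coordinates, and adding it to $L_{\lfloor rn/2\rfloor}$ creates exactly that many comparable pairs. For each fixed $k$, the $k+1$ middle levels of $\{0,1\}^n$ show that $2^{-k}/k!$ is the best constant valid for all grids.

The example just given has $t=1$. If exponentially small values of $t/\Sigma_1$ are excluded, then we can also find the constant for unequal lengths. Put
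\[V:=\frac1{12}\sum_ir_i(r_i+2),\qquad K:=\frac{2V}{\lfloor(r+1)^2/4\rfloor},\]
and note that $D/2\leq K\leq2D$.

\begin{thm}\label{bulk}
For every $\eps>0$ there is $\delta>0$ such that, for every product of chains $P$, every $1\leq k\leq\delta D$ and every $t\geq0$, each $S\subseteq P$ with $|S|\geq\Sigma_k+t$ satisfies
\[\comp(S)\geq\frac1{k!}\left(\frac{K}{1+\eps}\right)^k\left(t-e^{-\delta D}\Sigma_1\right).\]
\end{thm}

For $k=1$, Proposition~\ref{example} shows that $K$ is asymptotically best possible when $R$ is odd or $r\to\infty$. Our results also give the sharp constant in \eqref{old} for each $k\geq2$, namely $(2/3)^k/k!$; see Remark~\ref{three}.

As in~\cite{DGS,NSS,FRT}, we count the pairs lying on a random chain. The chain is generated by a flow, and the task is to find flows with small weights. Harper~\cite{Harper} showed how to combine flows on two factors. Falgas-Ravry, R\"aty and Tomon~\cite{FRT} applied his construction one coordinate at a time, in a random order, and obtained weights $O(\log n/n)$ near the middle of a grid. Ashkenazi~\cite[Theorem~1.7]{Flux} obtained $O(1/n)$ by repeatedly halving the set of coordinates. Theorem~\ref{general} rests on an extension of Ashkenazi's method to unequal lengths, and Theorem~\ref{bulk} on a sharper analysis of the construction in~\cite{FRT}. The main new idea is in the proof of Theorem~\ref{grid}. There we remove coordinates two at a time and add an explicit signed circulation at each step, which brings the weights down to $(2+o(1))/n$.

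Section~\ref{flowSec} reduces the theorems to the construction of flows. Theorems~\ref{general}, \ref{bulk} and~\ref{grid} are proved in Sections~\ref{generalSec}, \ref{bulkSec} and~\ref{gridSec}, respectively, and Section~\ref{openSec} describes what remains open. Our estimates for rank numbers are proved in the appendix.

\section{Counting Comparable Pairs Via Flows}\label{flowSec}

Implied constants, and the positive constants $c$ and $C$, are absolute unless we say otherwise. For $I\subseteq[n]$, let $P_I$ be the product of the chains indexed by $I$ and let $x_I$ be the restriction of $x$ to $I$. Put $R_I:=\sum_{i\in I}r_i$ and $D_I:=\sum_{i\in I}r_i^2/r^2$, where $r$ is always the maximum over the whole of $[n]$.

Let $m_I(\theta)$ and $V_I(\theta)$ be the mean and variance of $|x|$ when $x\in P_I$ is chosen with probability proportional to $e^{\theta|x|}$. Both are additive over the coordinates, and $V_{[n]}(0)=V$. We have
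\begin{equation}\label{tilt}
m_I(0)=\frac{R_I}2,\qquad m_I'=V_I,\qquad |V_I'|\leq rV_I,\qquad V_I(\theta)=\Theta(D_Ir^2)\ \text{ for }|\theta|\leq\frac2r.
\end{equation}
For $0<s<R_I$, define $\theta_I(s)$ by $m_I(\theta_I(s))=s$. We call a rank $s$ of $P_I$, or an element of that rank, \emph{$\eta$-central} if $|s-R_I/2|\leq\eta D_Ir$. By \eqref{tilt}, there is an absolute constant $\eta_0>0$ such that every $\eta_0$-central rank satisfies $|\theta_I(s)|\leq1/r$. Below, $\eta$ is always at most a sufficiently small multiple of $\eta_0$.

\begin{defn}
A \emph{signed flow} on $P$ assigns real weights $v_1(x),\dots,v_n(x)$ to each $x$ with $|x|<R$, in such a way that $v_i(x)=0$ if $x_i=r_i$ and, for all $x\in L_s$ and $y\in L_{s+1}$,
\begin{equation}\label{flowEq}\sum_iv_i(x)=1,\qquad\sum_{i:\,y_i>0}v_i(y-e_i)=\frac{\ell_s}{\ell_{s+1}}.\end{equation}
It is a \emph{flow} if all the weights are non-negative.
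\end{defn}

The conditions for different $s$ are independent of one another, and they are preserved by averaging. A flow defines a random maximal chain $\CC$ which starts at $0$ and moves from $x$ to $x+e_i$ with probability $v_i(x)$. By \eqref{flowEq}, we have $\PP(x\in\CC)=1/\ell_{|x|}$.

\begin{lem}\label{count}
Let $D$ be large in terms of $\eta$ and let $1\leq k\leq\eta D$. Suppose that a flow on $P$ has $v_i(x)\leq\lambda$ for all $i$ and all $\eta$-central $x$ outside a set $Z$, and let $\rho:=\PP(\CC\cap Z\neq\emptyset)$. If $|S|\geq\Sigma_k+t$, then
\[t\leq\left(k!\lambda^k+e^{-c\eta^2D}+\sqrt\rho\right)\comp(S)+2\sqrt\rho\,\Sigma_k.\]
\end{lem}

\begin{proof}
Following~\cite{NSS}, we split the ranks into residue classes modulo $k$. Fix a class, and let $S'$ be the part of $S$ with rank in this class. The largest level in the class is one of the $k$ middle levels; let $w$ be its size. Form $\CC'$ by keeping each $x\in\CC$ with rank in the class independently with probability $\ell_{|x|}/w$. Then $N:=|S'\cap\CC'|$ has mean $|S'|/w$.

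Let $\mathcal A$ be the event that $\CC$ avoids $Z$. We always have $N-1\leq\binom N2$, and if $\rho>0$ then also $N-1\leq\sqrt\rho\binom N2+2/\sqrt\rho$. Use the first inequality on $\mathcal A$ and the second on its complement. Since $\EE\binom N2\leq\comp(S')/w$, we get
\[|S'|-w\leq\sum_{\substack{x,y\in S'\\x<y}}\frac{\ell_{|x|}\ell_{|y|}}w\,\PP(x,y\in\CC,\ \mathcal A)+\sqrt\rho\,\comp(S')+2\sqrt\rho\,w.\]
Each summand is at most $\min\{\ell_{|x|},\ell_{|y|}\}/w$. If $x$ or $y$ is not $\eta$-central, then this is at most $e^{-c\eta^2D}$ by Corollary~\ref{tails}.

Otherwise, we bound the summand by $\PP(y\in\CC,\ \mathcal A\mid x\in\CC)$. Condition further on the element $z\in\CC$ of rank $|y|-k\geq|x|$. There are at most $k!$ saturated chains from $z$ to $y$, and each one that avoids $Z$ is followed with probability at most $\lambda^k$. So the summand is at most $k!\lambda^k$. Summing over the $k$ classes gives the lemma.
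\end{proof}

The exponentially small terms will be absorbed using $k!\geq(k/e)^k$. This shows that, for all $\beta,\eps>0$, there is $\delta>0$ such that
\begin{equation}\label{absorb}
e^{-\beta D}\leq\eps\,k!\lambda^k\qquad\text{whenever }1\leq k\leq\delta D\text{ and }\lambda\geq\frac1{2D}.
\end{equation}
Note that the condition $1\leq k\leq\delta D$ forces $D$ to be large.

Next we recall Harper's construction. Partition $I$ into non-empty sets $B$ and $Q$, and let $b(\cdot)$, $q(\cdot)$ and $\ell_s$ be the rank numbers of $P_B$, $P_Q$ and $P_I$. Put $p_s(z):=b(z)q(s-z)/\ell_s$ and $F_s(z):=\sum_{z'\leq z}p_s(z')$. The \emph{share} $\phi$ of $B$ at rank $s$ is defined by
\[\phi(z)p_s(z)=F_s(z)-F_{s+1}(z),\quad\text{or equivalently}\quad(1-\phi(z))p_s(z)=F_{s+1}(z)-F_s(z-1).\]
Exchanging the roles of $B$ and $Q$ gives $Q$ the complementary share.

\begin{lem}[Harper~\cite{Harper}]\label{harper}
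We have $0\leq\phi\leq1$. If $v^B$ and $v^Q$ are (signed) flows on $P_B$ and $P_Q$, then the weights $\phi(|x_B|)v_i^B(x_B)$ for $i\in B$ and $(1-\phi(|x_B|))v_i^Q(x_Q)$ for $i\in Q$ form a (signed) flow on $P_I$.
\end{lem}

\begin{proof}
By log-concavity, $p_{s+1}(z)/p_s(z)$ is non-decreasing in $z$ and $p_{s+1}(z+1)/p_s(z)$ is non-increasing. Hence $F_s(z-1)\leq F_{s+1}(z)\leq F_s(z)$, and so $0\leq\phi\leq1$. A factor in which $x$ is at the top gets share zero. An element $y$ of rank $s+1$ with $|y_B|=z$ receives total weight
\[\frac{\ell_s\big(\phi(z-1)p_s(z-1)+(1-\phi(z))p_s(z)\big)}{b(z)q(s+1-z)}=\frac{\ell_s\,p_{s+1}(z)}{b(z)q(s+1-z)}=\frac{\ell_s}{\ell_{s+1}}.\qedhere\]
\end{proof}

When $B$ is a single coordinate, the share is described by the function
\[\tau_i(a):=\tfrac12(a+1)(r_i-a).\]
These weights were used in~\cite{PZ}, and their connection with Harper's shares in grids appears in~\cite{Number}.

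\begin{lem}\label{single}
Let $B=\{i\}$, let $D_I$ be large in terms of $\eta$ and let $s$ be $3\eta$-central. Then $\phi(a)=(1+O(\eta))\tau_i(a)/V_I(0)$ for $0\leq a\leq r_i$.
\end{lem}

\begin{proof}
All the ranks of $P_Q$ involved are $O(\eta)$-central. Let $g:=p_{s+1}/p_s$. By Lemma~\ref{ranks} and \eqref{tilt}, we have $p_s(a)=(1+O(\eta))/(r_i+1)$, $g(a)=1+O(\eta)$ and
\[\frac{g(a+1)}{g(a)}=\frac{q(s-a)^2}{q(s-a-1)q(s-a+1)}=1+\frac{1+O(\eta)}{V_I(0)}.\]
Therefore
\[\phi(a)p_s(a)=\sum_{z\leq a<z'}p_s(z)p_s(z')\big(g(z')-g(z)\big)=\frac{1+O(\eta)}{(r_i+1)^2V_I(0)}\sum_{z\leq a<z'}(z'-z).\]
The last sum is equal to $(r_i+1)\tau_i(a)$.
\end{proof}

\section{Supersaturation in a General Product of Chains}\label{generalSec}

For equal lengths, the following lemma is due to Ashkenazi~\cite[Theorem~1.7]{Flux}.

\begin{lem}\label{halving}
There is an absolute constant $C_0\geq1$ such that, for every non-empty $I$, there is a flow on $P_I$ with $v_i(x)\leq C_0/D_I$ for all $i$ and all $\eta_0$-central $x$.
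\end{lem}

\begin{proof}[Proof of Theorem~\ref{general} assuming Lemma~\ref{halving}]
Apply Lemma~\ref{count} with a fixed $\eta$, with $Z=\emptyset$ and with $\lambda=C_0/D$. By \eqref{absorb}, there is an absolute $\delta>0$ such that, if $k\leq\delta D$, then
\[t\leq2k!(C_0/D)^k\comp(S)\leq(2C_0k/D)^k\comp(S).\]
If $k>\delta D$, then $(\delta D/k)^k<1$. In this case it suffices to note that $\comp(S)\geq|S|-\Sigma_1\geq t$, since deleting one element from each comparable pair leaves an antichain.
\end{proof}

\subsection{Proof of Lemma~\ref{halving}}

Define flows $v^I$ recursively. A single chain has only one flow. For $|I|\geq2$, let $v^I$ be the average, over all partitions of $I$ into non-empty sets $B$ and $Q$, of the flow obtained from $v^B$ and $v^Q$ by Lemma~\ref{harper}.

Let $D_0$ be a large absolute constant, on which the implied constants below do not depend. We prove by induction on $|I|$ that, if $D_I\geq1$, then
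\begin{equation}\label{induct}
v_i^I(x)\leq\frac{D_0\big(2-D_I^{-1/10}\big)}{D_I}\qquad\text{whenever}\qquad r\big|\theta_I(|x|)\big|\leq1+D_I^{-1/10}.
\end{equation}
This gives the lemma with $C_0=2D_0$. The bound is trivial if $D_I\leq D_0$, so suppose that $d:=D_I>D_0$. Write $s:=|x|$, $\theta:=\theta_I(s)$ and $W:=V_I(\theta)$.

By symmetry between $B$ and $Q$, we may condition on $i\in B$. Call the partition \emph{good} if
\[|D_B-d/2|\leq d^{3/5},\qquad|V_B(\theta)-W/2|\leq d^{3/5}r^2,\qquad\big||x_B|-m_B(\theta)\big|\leq d^{3/5}r.\]
Each condition says that a sum $\sum_{j\in B}c_j$ with $|c_j|\leq r_j/r$ is within $d^{3/5}$ of $\frac12\sum_{j\in I}c_j$. For the third, this uses $m_I(\theta)=s$. By Hoeffding's inequality, the partition is good with probability $1-O(e^{-d^{1/5}})$.

Fix a good partition, and put $h:=\lceil d^{3/5}r\rceil$ and $\kappa:=d^{-4/5}/r$. Suppose that $u:=z-m_B(\theta)$ satisfies $|u|\leq3h$. Then $u/W=O(d^{-2/5}/r)$, and \eqref{tilt} gives
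\begin{equation}\label{thetas}\theta_B(z)=\theta+\frac{2u}W+O(\kappa),\qquad\theta_Q(s-z)=\theta-\frac{2u}W+O(\kappa).\end{equation}
By Lemma~\ref{ranks}(a), it follows that
\begin{equation}\label{ratios}\frac{p_s(z-1)}{p_s(z)}=1+\frac{4u}W+O(\kappa),\qquad\frac{p_{s+1}(z)}{p_s(z)}=1+\frac{2u}W+O(\kappa).\end{equation}
Hence the function $E(z):=(\phi(z)-\frac12)p_s(z)$ satisfies
\[E(z)-E(z-1)=p_s(z)-p_{s+1}(z)-\tfrac12\big(p_s(z)-p_s(z-1)\big)=O(\kappa)p_s(z).\]

Let $z_0:=|x_B|$, and let $z_1,\dots,z_h$ be the next $h$ integers in the direction away from $m_B(\theta)$. As $\kappa h=O(d^{-1/5})$, the first estimate in \eqref{ratios} gives $p_s(z_j)=O(e^{-j^2/W})p_s(z_0)$. Also $|E|\leq p_s$ and $h^2/W\geq cd^{1/5}$. Summing the increments of $E$ between $z_h$ and $z_0$, we obtain
\[|E(z_0)|\leq p_s(z_h)+O(\kappa h)p_s(z_0)=O(d^{-1/5})p_s(z_0).\]
That is, $\phi(z_0)=\frac12+O(d^{-1/5})$.

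We have $D_B\leq2d/3$, so \eqref{thetas} gives $r|\theta_B(z_0)|\leq1+d^{-1/10}+O(d^{-2/5})\leq1+D_B^{-1/10}$. Thus the inductive hypothesis applies to $x_B$. Partitions which are not good contribute weight at most $1$, and so
\[v_i^I(x)\leq\left(\tfrac12+O(d^{-1/5})\right)\frac{D_0\big(2-(2d/3)^{-1/10}\big)}{d/2-d^{3/5}}+O(e^{-d^{1/5}})\leq\frac{D_0\big(2-d^{-1/10}\big)}d\]
if $D_0$ is large enough. This proves \eqref{induct}.\qed

\section{The Sharp Constant for Larger Sets}\label{bulkSec}

Put $T(x):=\sum_j\tau_j(x_j)$. The mean of $T$ over $P$ is $V$, we have $0\leq T\leq2V$, and the largest value taken by any $\tau_j$ is $V/K$.

\begin{lem}\label{typical}
Let $0<\eps\leq1/4$, let $\eta$ be small in terms of $\eps$ and let $D$ be large in terms of $\eta$. Then $P$ has a flow with $v_i(x)\leq(1+2\eps)/K$ for all $i$ and all $\eta$-central $x$ with $T(x)\geq(1-\eps)V$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{bulk} assuming Lemma~\ref{typical}]
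Let $Z$ be the set of $\eta$-central elements with $T(x)<(1-\eps)V$. By Hoeffding's inequality, the set $Z'$ of all elements with $T(x)<(1-\eps/2)V$ has size at most $e^{-c\eps^2D}|P|$.

One step of $\CC$ changes $T$ by at most $r/2$. So if $\CC$ meets $Z$, then its next $r$ elements are $2\eta$-central and lie in $Z'$. By Corollary~\ref{tails}, each $2\eta$-central element lies on $\CC$ with probability at most $e^{C\eta^2D}/\Sigma_1$. Also $|P|=O(r\sqrt D\,\Sigma_1)$ by Chebyshev's inequality. Hence, if $\eta$ is small in terms of $\eps$, then
\[\rho\leq\frac{|Z'|e^{C\eta^2D}}{r\Sigma_1}\leq e^{-c\eps^2D/2}.\]
Apply Lemma~\ref{count} with $\lambda=(1+2\eps)/K$. By \eqref{absorb} and the bound $\Sigma_k\leq D\Sigma_1$, for small $\delta$ we get $t-e^{-\delta D}\Sigma_1\leq(1+\eps)k!\lambda^k\comp(S)$. Rescaling $\eps$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{typical}]
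Choose $\zeta$ small in terms of $\eps$, and then $\eta$ small in terms of $\zeta$. Give the coordinates independent uniform labels $U_j\in[0,1]$, and let $I(u):=\{j:U_j\leq u\}$. Using Lemma~\ref{harper}, split off the coordinates one at a time in decreasing order of label, until only $I(\zeta)$ or a single coordinate remains. On what remains, use the flow from Lemma~\ref{halving}. Let $v$ be the expectation of the resulting flow.

Fix $x$ and $i$, and condition on $U_i$. If $|c_j|\leq r_j/r$ for all $j$, then $u^{-1}\sum_{j\neq i}c_j\one[U_j\leq u]$ is a martingale as $u$ decreases from $1$. So, by the maximal form of Hoeffding's inequality, with probability $1-O(D^{-2})$ we have
\[\sum_{j\in I(u)}c_j=u\sum_jc_j+O(D^{2/3})\qquad\text{for all }u\in[\zeta,1].\]
Suppose that this holds for each of the four choices
\[c_j=\frac{r_j^2}{r^2},\qquad c_j=\frac{r_j(r_j+2)}{12r^2},\qquad c_j=\frac{x_j-r_j/2}r,\qquad c_j=\frac{\tau_j(x_j)}{r^2}.\]
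Then $x_{I(u)}$ is $2\eta$-central for all $u\geq\zeta$. By Lemma~\ref{single}, a coordinate $j$ with $U_j>\zeta$ gets the share $\phi_j=(1+O(\eta))\tau_j(x_j)/(U_jV)$. Put $\gamma:=T(x)/V\in[1/2,2]$ and $\xi:=\eta\log(1/\zeta)$. Partial summation gives $\sum_{U_j>u}\phi_j=\gamma\log(1/u)+O(\xi)$ for $u\geq\zeta$. So the weight which reaches $I(u)$ is
\[\prod_{U_j>u}(1-\phi_j)\leq(1+O(\xi))u^\gamma.\]
Integrating over $U_i$, we obtain
\begin{align*}
v_i(x)&\leq(1+O(\xi))\left(\int_\zeta^1\frac{\tau_i(x_i)}{uV}\,u^\gamma\,du+\zeta\cdot\zeta^\gamma\cdot\frac{2C_0}{\zeta D}\right)+O(D^{-2})\\
&\leq(1+O(\xi))\left(\frac{\tau_i(x_i)}{T(x)}+\frac{2C_0\sqrt\zeta}D\right)+O(D^{-2}).
\end{align*}
Since $\tau_i(x_i)/T(x)\leq1/((1-\eps)K)$ and $K\leq2D$, this is at most $(1+2\eps)/K$.
\end{proof}

The following construction matches Theorem~\ref{bulk} for $k=1$. In it, $2V/M$ is equal to $K$ if $R$ is odd. In general, it is $(1+O(1/r))K$ and at most $2K$.

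\begin{prop}\label{example}
Let $M:=\lfloor(r+1)^2/4\rfloor$ if $R$ is odd and $M:=\lfloor r^2/4\rfloor$ if $R$ is even, and suppose that $M>0$. As $D\to\infty$, there is a set $S\subseteq P$ of size $\Sigma_1+t$ with $t=\Omega(\Sigma_1/D^2)$ and $\comp(S)=(1+o(1))2Vt/M$.
\end{prop}

\begin{proof}
Suppose that $r_1=r$ and let $Q:=\{2,\dots,n\}$. Let $q_1\geq q_2\geq\cdots$ be the sizes of the levels of $P_Q$, and let $d_j$ be the distance of the $j$th of these levels from $R_Q/2$. Then $\Sigma_1=q_1+\dots+q_{r+1}$.

Put $h:=\lceil r/D\rceil$. List the ranks of the $r+1-h$ largest levels of $P_Q$, with the $h$ largest listed twice, as $z_0\geq\dots\geq z_r$. Let $S:=\{x:|x_Q|=z_{x_1}\}$. Comparable elements of $S$ must agree on $Q$, and so
\[\comp(S)=\sum_{j=1}^hq_j,\qquad t=\sum_{j=1}^h(q_j-q_{r+2-j}).\]
By Lemma~\ref{ranks}(b) and symmetry, $\log(q_j/q_{j'})=(1+o(1))(d_{j'}^2-d_j^2)/(2V)$ for $j\leq j'\leq r+1$, and this quantity is $o(1)$. Checking the parities of $r$ and $R$ gives $d_{r+1}^2-d_1^2=M$. Either $h=1$, or $r>D$ and $h=o(r)$. In both cases $d_{r+2-j}^2-d_j^2=(1+o(1))M$ for all $j\leq h$. Thus $\comp(S)=(1+o(1))hq_1$ and $t=(1+o(1))hq_1M/(2V)$. The bound on $t$ follows since $\Sigma_1\leq(r+1)q_1$.
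\end{proof}

\begin{rem}\label{three}
In $\{0,1,2\}^n$ we have $K=2n/3$. For fixed $k\geq2$, every set of size $\Sigma_k+t$ has at least $(1-o(1))(2n/3)^kt/k!$ comparable pairs. If $t\geq\Sigma_1/n^2$, then this follows from Theorem~\ref{bulk}. Otherwise, Theorem~\ref{general} applied with $k-1$ gives $\Omega_k(n^{k-1}\Sigma_1)$ pairs, which is more than enough. The $k+1$ middle levels attain the bound, since almost all of their elements have $(2/3+o(1))n$ coordinates different from $2$.
\end{rem}

\section{Supersaturation in $\{0,\dots,r\}^n$}\label{gridSec}

In this section $r_i=r$ for all $i$. We write $\tau$ for $\tau_i$ and put $\sigma^2:=r(r+2)/12$.

\begin{lem}\label{sharpFlow}
For every $\eps>0$ there are $\eta>0$ and $n_0$ such that, for all $n\geq n_0$ and $r\geq1$, there is a flow on $\{0,\dots,r\}^n$ with $v_i(x)\leq(2+\eps)/n$ for all $i$ and all $\eta$-central $x$.
\end{lem}

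\begin{proof}[Proof of Theorem~\ref{grid} assuming Lemma~\ref{sharpFlow}]
Apply Lemma~\ref{count} with $Z=\emptyset$ and $\lambda=(2+\eps)/n$. By \eqref{absorb}, we get $t\leq(1+\eps)k!\lambda^k\comp(S)$ for $k\leq\delta n$. Now rescale $\eps$.
\end{proof}

Weights proportional to $\tau(x_i)$ are not good enough for Lemma~\ref{sharpFlow}. If nearly all coordinates of $x$ are $0$ or $r$, then a coordinate close to $r/2$ would get weight about $\min\{1,r/n\}$. We therefore let the weight of a coordinate depend on the value of a partner. For $-1\leq a\leq r$ and $0\leq b\leq r$, define
\[G(a,b):=\left(b-\frac r2\right)\Big((r+1)\one[a+b\geq r]-(a+1)\Big).\]
Then $G(-1,b)=G(r,b)=0$ and $G(a,b)-G(a-1,b)=(b-r/2)\big((r+1)\one[a+b=r]-1\big)$. When we add the same expression with $a$ and $b$ exchanged, the indicator terms cancel and we are left with $r-a-b$. Since $\tau(a)-\tau(a-1)=r/2-a$, the function $\Gamma(a,b):=G(a,b)-\tau(a)$ is a circulation on $\{0,\dots,r\}^2$. That is,
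\begin{equation}\label{circ}\Gamma(a,b)+\Gamma(b,a)=\Gamma(a-1,b)+\Gamma(b-1,a),\qquad\Gamma(-1,b)=\Gamma(r,b)=0.\end{equation}
Explicitly, $G(a,b)$ is $(b-r/2)(r-a)$ if $a+b\geq r$ and $(r/2-b)(a+1)$ otherwise. From this we read off
\begin{equation}\label{Gbounds}G(a,b)\geq-\tau(a),\qquad|G(a,a)|\leq\tau(a),\qquad|G(a,b)|=O(r^2).\end{equation}

Fix a small $\eps>0$ and put $H(a,b):=(1-\eps)G(a,b)+\eps\tau(a)$. Given $x$, write
\[\overline H(a):=\frac1n\sum_{l=1}^nH(a,x_l),\qquad h:=\frac1n\sum_{i=1}^n\overline H(x_i),\]
and define $\overline G$ and $\overline{|G|}$ in the same way as $\overline H$. The next lemma is the source of the constant $2$.

\begin{lem}\label{mean}
If $x$ is $\eta$-central and $\eta\leq\eps^2$, then $h\geq\eps r^2/10$ and, for $0\leq a\leq r$,
\[0\leq\overline H(a)\leq(2+O(\eps))h,\qquad\overline{|G|}(a)+\tau(a)=O\big(\overline H(a)/\eps\big).\]
\end{lem}

\begin{proof}
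Let $Y$ and $Y'$ be independent copies of $x_l-r/2$, where $l\in[n]$ is uniformly random. Put $\mu:=\EE Y$ and $A:=\EE|Y|$, and note that $|\mu|\leq\eta r$. We have
\begin{align*}
\overline G(a)&=(r+1)\EE\big(Y\one[Y\geq r/2-a]\big)-(a+1)\mu\\
&=-(r+1)\EE\big(Y\one[Y<r/2-a]\big)+(r-a)\mu.
\end{align*}
Using the first expression for $a\leq r/2$ and the second for $a>r/2$ gives $\overline G(a)\geq-4\eta\tau(a)$. Hence $\overline H(a)\geq\eps\tau(a)/2$. Also $\overline G(a)\leq2\overline H(a)$, and $\overline{|G|}(a)\leq\overline G(a)+2\tau(a)$ by \eqref{Gbounds}. This proves the last assertion.

The first expression is at most $(r+1)A/2+O(\eta r^2)$, and $\tau(a)\leq r(r+2)/4$. Therefore
\begin{equation}\label{Hupper}\overline H(a)\leq\frac{r+1}2A+\eps\,\frac{r(r+2)}4+O(\eta r^2).\end{equation}
On the other hand, by symmetry and Jensen's inequality,
\[\EE\big(Y\one[Y+Y'\geq0]\big)=\tfrac12\EE\max\{Y+Y',0\}=\tfrac14\EE|Y+Y'|+\tfrac12\mu\geq\tfrac14A-O(\eta r).\]
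Moreover $\tau(Y+r/2)=r(r+2)/8-(Y^2+Y)/2$ and $\EE Y^2\leq rA/2$. Together these give
\[h\geq(1-2\eps)\frac{r+1}4A+\eps\,\frac{r(r+2)}8-O(\eta r^2).\]
Thus $h\geq\eps r^2/10$, and comparison with \eqref{Hupper} shows that $\overline H(a)\leq2h/(1-2\eps)+O(\eta r^2)$. As $\eta r^2=O(\eps h)$, the lemma follows.
\end{proof}

We now insert the circulation into Harper's construction.

\begin{lem}\label{pair}
Let $I=\{i,l\}\cup Q$ with $|I|$ large in terms of $\eta$, let $s$ be a $2\eta$-central rank of $P_I$ and let $v^Q$ be a signed flow on $P_Q$. There are weights on the elements of rank $s$ which satisfy the conditions for a signed flow and have the form $\phi_i$, $\phi_l$ and $(1-\phi_i-\phi_l)v^Q$. Here
\begin{equation}\label{pairWeight}\phi_i=\frac{H(x_i,x_l)+O(\eta)\big(|G(x_i,x_l)|+\tau(x_i)\big)}{|I|\sigma^2},\end{equation}
and the same holds with $i$ and $l$ exchanged.
\end{lem}

\begin{proof}
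Split off $i$ and then $l$ using Lemma~\ref{harper}. By Lemma~\ref{single}, this gives weights of the required form with $\phi_i=(1+O(\eta))\tau(x_i)/(|I|\sigma^2)$, and similarly for $\phi_l$. Let $q(\cdot)$ be the rank numbers of $P_Q$ and put $\kappa:=(1-\eps)q(s)/(|I|\sigma^2)$. Now add
\[\frac{\kappa\,\Gamma(x_i,x_l)}{q(s-x_i-x_l)}\ \text{ to }\phi_i\qquad\text{and}\qquad\frac{\kappa\,\Gamma(x_l,x_i)}{q(s-x_i-x_l)}\ \text{ to }\phi_l,\]
adjusting the factor $1-\phi_i-\phi_l$ accordingly. The weight received by an element $y$ of rank $s+1$ with $(y_i,y_l)=(a,b)$ changes by
\[\kappa\,\frac{\Gamma(a-1,b)+\Gamma(b-1,a)}{q(s+1-a-b)}-\kappa\,\frac{\Gamma(a,b)+\Gamma(b,a)}{q(s-a-b)}\cdot\frac{q(s-a-b)}{q(s+1-a-b)},\]
which is zero by \eqref{circ}. Finally, $q(s)/q(s-x_i-x_l)=1+O(\eta)$ by Lemma~\ref{ranks}(a). Since $H=\tau+(1-\eps)\Gamma$, this gives \eqref{pairWeight}.
\end{proof}

The weights in Lemma~\ref{pair} may be negative. We will see that they become non-negative after averaging over the choice of partner.

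\subsection{Proof of Lemma~\ref{sharpFlow}}

It suffices to obtain the bound $(2+O(\eps))/n$. Choose $\zeta$ small in terms of $\eps$, then $\eta$ small in terms of $\zeta$, and then $n$ large. Put $\xi:=\eta\log(1/\zeta)$, so that we may assume $\xi\leq\eps^2$. All estimates are uniform in $r$.

Take a uniformly random ordering of the coordinates. Let $J:=\lfloor(1-\zeta)n/2\rfloor$ and, for $0\leq j\leq J$, let $I_j$ consist of the last $n_j:=n-2j$ coordinates. We define signed flows on the posets $P_{I_j}$ by downward induction. On $P_{I_J}$, use the flow from Lemma~\ref{halving}. For $j<J$, at the $2\eta$-central ranks of $P_{I_j}$ apply Lemma~\ref{pair} to the pair $B_j:=I_j\setminus I_{j+1}$ and the signed flow on $P_{I_{j+1}}$. At the other ranks, use the flow from Lemma~\ref{halving}.

Let $v$ be the expectation of the resulting signed flow on $P$. We show that $0\leq v_i(x)\leq(2+O(\eps))/n$ for every $\eta$-central $x$. This is enough, because at the remaining ranks we may replace $v$ by any flow.

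Fix $x$ and $i$, and put $\gamma:=h/\sigma^2$. By Lemma~\ref{mean} and \eqref{Gbounds}, we have $\eps/3\leq\gamma=O(1)$. For a given ordering, the weight leaving $x$ passes through the steps $j=0,1,\dots$ until either $j=J$ or $x_{I_j}$ is not $2\eta$-central. At that point, what remains is distributed by a non-negative flow. Let $\Pi_j$ be the weight which reaches $I_j$. Each step multiplies it by $1+O(1/n_j)$, and so $0<\Pi_j\leq\zeta^{-O(1)}$.

Let $a_j$ and $b_j$ be the values of $x$ on $B_j$. Call the ordering \emph{good} if, for all $j\leq J$, the element $x_{I_j}$ is $2\eta$-central and
\[\left|\sum_{j'<j}\frac{H(a_{j'},b_{j'})+H(b_{j'},a_{j'})}{n_{j'}\sigma^2}-\gamma\log\frac n{n_j}\right|\leq\eta.\]
Each numerator has mean $2h+O(r^2/n)$, so the sum has mean $\gamma\log(n/n_j)+o(1)$. The mean of $|x_{I_j}|$ is $\eta$-central. A transposition changes the sum by $O(1/(\zeta n))$ and changes $|x_{I_j}|$ by at most $r$.

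If a function of a uniformly random permutation of $[n]$ changes by at most $\Delta$ under each transposition, then it deviates from its mean by more than $u$ with probability at most $2e^{-u^2/(2n\Delta^2)}$; see~\cite{McD}. So the ordering is good with probability $1-e^{-\Omega_{\eta,\zeta}(n)}$. The same is true conditionally on $B_j=\{i,l\}$, as this event has probability $2/(n(n-1))$. For a good ordering, \eqref{pairWeight} gives
\[\Pi_j=(1+O(\xi))(n_j/n)^\gamma.\]

Write $v_i(x)=v'+v''$, where $v'$ comes from the steps which use Lemma~\ref{pair} and $v''$ from the final non-negative flow. By Lemma~\ref{halving} and the choice of $\zeta$,
\[0\leq v''\leq\frac{n_J}n\cdot2\left(\frac{n_J}n\right)^\gamma\cdot\frac{C_0}{n_J}+o(1/n)\leq\frac\eps n.\]

To estimate $v'$, condition on $B_j=\{i,l\}$. Whether or not the ordering is good, step $j$ gives coordinate $i$ a weight of absolute value at most $\zeta^{-O(1)}\big(|G(x_i,x_l)|+\tau(x_i)\big)/(n_j\sigma^2)$. So the orderings which are not good can be absorbed into the error term in \eqref{pairWeight}, and we get
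\[v'=\sum_{j<J}\frac{2(n_j/n)^\gamma}{n(n-1)n_j\sigma^2}\sum_{l\neq i}\Big(H(x_i,x_l)+O(\xi)\big(|G(x_i,x_l)|+\tau(x_i)\big)\Big).\]
By \eqref{Gbounds}, the missing term $l=i$ is $O(\tau(x_i))$. By Lemma~\ref{mean}, the inner sum is therefore $(1+O(\xi/\eps))\,n\overline H(x_i)$. In particular, $v'\geq0$. Also,
\[\sum_{j<J}\frac2{n_j}\left(\frac{n_j}n\right)^\gamma=\int_\zeta^1u^{\gamma-1}\,du+o(1)\leq\frac{1+o(1)}\gamma.\]
Using Lemma~\ref{mean} once more, we conclude that
\[v'\leq(1+O(\eps))\frac{\overline H(x_i)}{nh}\leq\frac{2+O(\eps)}n.\]
This completes the proof.\qed

\section{Open Problems}\label{openSec}

For $k=1$, Theorem~\ref{grid} is within a factor $1+o(1)$ of the example which follows it. We expect that example to be exactly extremal, but we have not been able to prove this.

\begin{conj}
For all $n,r\geq1$, every $S\subseteq\{0,\dots,r\}^n$ has $\comp(S)\geq(\lfloor n/2\rfloor+1)(|S|-\Sigma_1)$.
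\end{conj}

The case $r=1$ follows from Kleitman's theorem~\cite{Kleitman}. For unequal lengths and exponentially small $t/\Sigma_1$, our bound is optimal only up to an absolute constant. The circulation in Section~\ref{gridSec} uses the equality of the lengths, and a substitute for it might prove the following.

\begin{conj}
As $D\to\infty$, every $S\subseteq P$ with $|S|\geq\Sigma_1$ has $\comp(S)\geq(1/2-o(1))D(|S|-\Sigma_1)$.
\end{conj}

Finally, when $k\geq2$ and the lengths are very different, we do not claim that Theorem~\ref{general} gives the correct order of magnitude. It would be interesting to determine it.

\appendix
\section{Rank Numbers in Products of Chains}

We use exponential tilting and Fourier inversion, as was done for equal lengths in~\cite{FRT,Number}.

\begin{lem}\label{ranks}
Let $d:=D_I$ exceed a suitable absolute constant, and suppose that $\theta:=\theta_I(s)$ satisfies $|\theta|\leq2/r$. Then the rank numbers of $P_I$ satisfy
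\begin{enumerate}[(a)]
\item $\ell_{s\pm1}/\ell_s=e^{\mp\theta}\big(1+O(1/(dr))\big)$,
\item $\ell_s^2/(\ell_{s-1}\ell_{s+1})=1+\big(1+O(d^{-1/2})\big)/V_I(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_i$, for $i\in I$, be independent with $\PP(X_i=a)$ proportional to $e^{\theta a}$ on $\{0,\dots,r_i\}$. These probabilities are monotone in $a$ and are $\Theta(1/r_i)$. Let $\varphi_i$ be the characteristic function of $X_i$, and let $|\omega|\leq\pi$.

Summation by parts gives $|\varphi_i(\omega)|\leq C/(r_i|\omega|)$ for some $C\geq1$. If $r_i|\omega|\leq2C$ and $X_i'$ is an independent copy of $X_i$, then
\[1-|\varphi_i(\omega)|^2=\EE\big(1-\cos\omega(X_i-X_i')\big)\geq cr_i^2\omega^2,\]
as one sees by keeping only the outcomes with $|X_i-X_i'|\leq\max\{1,r_i/(2C)\}$. So, after decreasing $c$, for all $|\omega|\leq\pi$ we have
\[|\varphi_i(\omega)|^2\leq(1+cr_i^2\omega^2)^{-1}\leq(1+cr^2\omega^2)^{-r_i^2/r^2}.\]
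Hence the characteristic function $\varphi$ of $X:=\sum X_i-s$ satisfies $|\varphi(\omega)|\leq(1+cr^2\omega^2)^{-d/2}$.

The variable $X$ has mean zero and variance $W:=V_I(\theta)=\Theta(dr^2)$. When $r|\omega|$ is at most a small constant, Taylor expansion gives $\log\varphi(\omega)=-W\omega^2/2+O(rW|\omega|^3)$. Using this for such $\omega$, and the previous bound for the rest, we get
\[\int_{-\pi}^\pi|\omega|^j\big|\varphi(\omega)-e^{-W\omega^2/2}\big|\,d\omega=O\big(d^{-1/2}W^{-(j+1)/2}\big)\qquad(j=0,1,2).\]
Let $\pi_j:=\PP(X=j)$, which is proportional to $\ell_{s+j}e^{\theta j}$. Fourier inversion against $1$, $\sin\omega$ and $2-2\cos\omega=\omega^2+O(\omega^4)$ gives
\[\pi_0=\frac{1+O(d^{-1/2})}{\sqrt{2\pi W}},\qquad\frac{\pi_1-\pi_{-1}}{\pi_0}=O\left(\frac1{\sqrt{dW}}\right),\qquad\frac{2\pi_0-\pi_1-\pi_{-1}}{\pi_0}=\frac{1+O(d^{-1/2})}W.\]
Thus $\pi_{\pm1}/\pi_0=1-(1+O(d^{-1/2}))/(2W)\pm\beta$ for some $\beta=O(1/\sqrt{dW})=O(1/(dr))$. This gives (a), and multiplying the two ratios gives (b).
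\end{proof}

\begin{cor}\label{tails}
Let $0<\eta\leq\eta_0/2$ and let $D$ be large in terms of $\eta$. If $s$ is $\eta$-central, then $\ell_s\geq e^{-C\eta^2D}\Sigma_1$. If $s$ is not $\eta$-central and $s'$ is $(\eta/2)$-central, then $\ell_s\leq e^{-c\eta^2D}\ell_{s'}$.
\end{cor}

\begin{proof}
By \eqref{tilt} and Lemma~\ref{ranks}(a), every $\eta_0$-central rank $s\geq R/2$ satisfies
\[\log\frac{\ell_s}{\ell_{s+1}}=\Theta\left(\frac{s-R/2}{Dr^2}\right)+O\left(\frac1{Dr}\right).\]
Sum this over $s$, and use the symmetry and unimodality of the rank numbers.
\end{proof}

\end{document}
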